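# Stability of Monge solutions follows from convergence of balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wiranata proved that Monge solutions of the eikonal equation on complete length spaces are stable under perturbations of the space and the domain. They assume both that distances converge and that small balls converge. We give a short, self-contained proof, which also shows that convergence of distances is unnecessary. The infimum of a solution over a ball equals its value at the centre minus the radius, and this identity passes directly to Hausdorff limits of balls.

## 1. The theorem

Throughout, $B(x,r)$ is the **closed** ball of radius $r>0$. Let $U$ be an open subset of a metric space $(Y,\rho)$. The *subslope* of $v:U\to\mathbb R$ is
$$
|\nabla^-v|(x)=\limsup_{y\to x}\frac{(v(x)-v(y))_+}{\rho(x,y)} .
$$
Following [LSZ], $v$ is a *Monge solution* of $|\nabla v|=1$ if it is locally Lipschitz and $|\nabla^-v|=1$ at every point of $U$.

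**Theorem.** *Let $(X,d)$ be a metric space, with Hausdorff distance $d_H$. For each $\varepsilon\ge0$, let $X_\varepsilon\subset X$ carry a metric $d_\varepsilon$ that makes it a complete length space, with balls $B_\varepsilon(x,r)$. Let $\Omega_\varepsilon$ be open in $(X_\varepsilon,d_\varepsilon)$. Assume:*

* **(P)** *$(X_0,d_0)$ is proper, and $d_0$-convergence in $X_0$ implies $d$-convergence.*
* **(A2)** *For every $x\in\Omega_0$ and every sufficiently small $r>0$, there are balls $V_\varepsilon=B_\varepsilon(x_\varepsilon,r_\varepsilon)\subset\Omega_\varepsilon$ such that, as $\varepsilon\to0$,*
$$
d(x_\varepsilon,x)\to0,\qquad r_\varepsilon\to r,\qquad d_H\big(V_\varepsilon,B_0(x,r)\big)\to0 .
$$

*For $\varepsilon>0$, let $u_\varepsilon$ be a Monge solution of $|\nabla u_\varepsilon|=1$ in $(\Omega_\varepsilon,d_\varepsilon)$. Suppose that $u:\Omega_0\to\mathbb R$ satisfies:*

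* **(C)** *$u_\varepsilon(y_\varepsilon)\to u(y)$ whenever $y_\varepsilon\in\Omega_\varepsilon$, $y\in\Omega_0$ and $d(y_\varepsilon,y)\to0$.*

*Then $u$ is a Monge solution of $|\nabla u|=1$ in $(\Omega_0,d_0)$.*

The smallness threshold in (A2) may depend arbitrarily on $x$. No compactness is assumed of $X$, or of $X_\varepsilon$ for $\varepsilon>0$.

### Previous results

The best previous result is the main theorem of Liu and Wiranata [LW, Theorem 1.1]. It is the statement above for domains $\Omega_\varepsilon\subsetneq X_\varepsilon$, under one additional hypothesis:

* **(A1)** $d_\varepsilon(x_\varepsilon,y_\varepsilon)\to d_0(x,y)$ whenever $x_\varepsilon,y_\varepsilon\in\Omega_\varepsilon$ converge in $d$ to $x,y\in\Omega_0$.

To my knowledge, theirs is the only earlier proof of that result. It characterizes subsolutions and supersolutions by difference quotients on spheres, using Ekeland's variational principle. It then uses (A1) and (A2) to pass each characterization to the limit.

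Makida and Nakayasu [MN] and Makida [M] proved stability of viscosity solutions of more general equations on varying spaces. They use test functions and need compact or proper spaces. Jiang and Cui [JC] proved stability under uniform convergence on a fixed complete length space. They also showed that a global solution on an unbounded complete length space satisfies a dynamic programming formula on spheres, and measures the distance to its own sublevel sets. Their proof uses Zorn's lemma and the equivalence theorem of [LSZ].

### What is new

We pass to the limit in the identity
$$
\inf_{B(x,r)}v=v(x)-r .
$$
It involves only a set, its centre and its radius, and these are exactly the data that converge in (A2). Distances between moving points never have to be tracked. This gives a simpler proof of [LW, Theorem 1.1] and removes (A1) from it.

The identity itself is a form of the classical dynamic programming principle, whose use for stability of Monge solutions appears in [BD] and [LW]. Its "$\le$" half is a known decrease principle, usually derived from Ekeland's principle [I, AC]. We prove it directly by taking nearly longest descent steps. That device is adapted from the Bishop–Phelps ordering argument and its sequential versions [BB, E]. These references are given for credit only: the proof uses no result from them.

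## 2. Proof

**Lemma.** *Let $U$ be open in a complete length space $(Y,\rho)$. Let $v:U\to\mathbb R$ be continuous, with $|\nabla^-v|=1$ everywhere. Then $v$ is locally Lipschitz, and every ball $V=B(x,r)\subset U$ satisfies*
$$
|v(y)-v(x)|\le r\quad\text{for all }y\in V, \tag{1}
$$
$$
\inf_V v=v(x)-r. \tag{2}
$$

*Proof of (1) and of the Lipschitz property.* Let $\gamma:[0,\ell]\to U$ be a unit-speed curve, and let $c>1$. The largest $t\in[0,\ell]$ with $v(\gamma(t))\ge v(\gamma(0))-ct$ is $\ell$, since otherwise $|\nabla^-v|(\gamma(t))<c$ would extend this inequality beyond $t$. Letting $c\downarrow1$, and then reversing $\gamma$, we get $|v(\gamma(\ell))-v(\gamma(0))|\le\ell$.

If $\rho(x,y)<r$, some curve of length less than $r$ joins $x$ to $y$, and it stays in $V$. So (1) holds for such $y$. In a length space these points are dense in $V$, so (1) follows by continuity.

If $B(x,3r)\subset U$ and $y,z\in B(x,r)$ are distinct, then (1) for the ball $B(y,\rho(y,z))\subset U$ gives $|v(z)-v(y)|\le\rho(y,z)$. So $v$ is locally Lipschitz.

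*Proof of (2).* By (1), $\inf_Vv\ge v(x)-r$. Suppose the inequality is strict. Then there is $c\in(0,1)$ with
$$
L:=\frac{v(x)-\inf_Vv}{c}<r .
$$
Call $(z,w)\in V\times V$ a *step*, of length $\rho(z,w)$, if
$$
v(z)-v(w)>c\,\rho(z,w).
$$
Every step has length in $(0,2r]$. Since $|\nabla^-v|>c$, there is a step from every $z$ with $\rho(x,z)<r$. By telescoping, any finite chain of steps starting at $x$ has total length at most $L<r$, so it can be continued.

Starting at $z_0=x$, choose each step $(z_n,z_{n+1})$ to be at least half as long as every other step from $z_n$. The lengths sum to at most $L$. By completeness, $z_n$ converges to some $z$ with $\rho(x,z)\le L<r$. Take a step $(z,w)$. By continuity, $(z_n,w)$ is also a step for all large $n$, so
$$
0<\rho(z,w)=\lim_n\rho(z_n,w)\le\lim_n2\rho(z_n,z_{n+1})=0 .
$$
This contradiction proves (2). ∎

**Proof of the Theorem.** Fix $x\in\Omega_0$. Let $r>0$ be small enough that $V_0:=B_0(x,r)\subset\Omega_0$ and (A2) applies, and take the balls $V_\varepsilon$ that it provides.

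Every $y\in V_0$ is the $d$-limit of points $y_\varepsilon\in V_\varepsilon$. By (1), $|u_\varepsilon(y_\varepsilon)-u_\varepsilon(x_\varepsilon)|\le r_\varepsilon$, so (C) gives
$$
|u(y)-u(x)|\le r\quad\text{for all }y\in V_0. \tag{3}
$$

By (2), there are $z_\varepsilon\in V_\varepsilon$ with $u_\varepsilon(z_\varepsilon)\le u_\varepsilon(x_\varepsilon)-r_\varepsilon+\varepsilon$. The set $V_0$ is $d$-compact by (P), and $d(z_\varepsilon,V_0)\to0$. Hence $z_\varepsilon$ converges in $d$ to some $z\in V_0$ along a sequence $\varepsilon_j\downarrow0$. Condition (C) applies along this sequence, because we can fill in the other indices from any family in $V_\varepsilon$ converging to $z$. Therefore
$$
u(z)\le u(x)-r\quad\text{for some }z\in V_0. \tag{4}
$$

Both (3) and (4) hold for all small $r$. Taking $r=d_0(x,y)$ in (3) shows that $u$ is continuous at $x$ and that $|\nabla^-u|(x)\le1$. The point in (4) satisfies
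$$
0<d_0(x,z)\le r\le u(x)-u(z),
$$
so letting $r\downarrow0$ gives $|\nabla^-u|(x)\ge1$. Thus $u$ is continuous with subslope $1$ throughout $(\Omega_0,d_0)$. By the Lemma it is locally Lipschitz, so it is a Monge solution. ∎

## 3. Remarks

**Comparison with the earlier proof.** Section 2 replaces Theorem 2.2, Proposition 3.1 and the proof of Theorem 1.1 in [LW], together with the variational principle that they quote. Three ingredients are no longer needed.

1. *The sphere characterizations.* In [LW] these are two equivalences, one for subsolutions and one for supersolutions. The second also requires a lower bound on balls.
2. *Ekeland's principle and the penalization around it.* In [LW] the principle is applied to $u+c\,d(\cdot,x)$. Parameters are tuned to keep the resulting point off the sphere, and the slope of the penalized function is then estimated. Here one sequence of steps does all of this, and it stays inside the ball automatically.
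3. *Convergence of distances.* In [LW], (A1) is used to pass the Lipschitz bound to the limit, and again to place the limit of the descent points on the limit sphere. Here it is enough that points belong to the balls.

**Hypothesis (A1) does not follow from the others.** Let $X=\mathbb R^2$ and $X_0=[0,\infty)\times\{0\}$ have the Euclidean metric, and let $\Omega_0=(0,1)\times\{0\}$. For $\varepsilon>0$, fold a line by the map $p_\varepsilon(t)=(|t|,\varepsilon t)$, and set
$$
X_\varepsilon=p_\varepsilon(\mathbb R),\qquad d_\varepsilon\big(p_\varepsilon(s),p_\varepsilon(t)\big)=|s-t|,\qquad \Omega_\varepsilon=p_\varepsilon\big((-1,1)\big).
$$
Then (P) holds. So does (A2), because a ball $[a-r,a+r]\times\{0\}\subset\Omega_0$ is the limit of the balls $p_\varepsilon([a-r,a+r])$. The Monge solutions $u_\varepsilon(p_\varepsilon(t))=-|t|$ converge in the sense of (C) to $u(a,0)=-a$. However, $p_\varepsilon(a)$ and $p_\varepsilon(-a)$ both tend to $(a,0)$ while their $d_\varepsilon$-distance remains $2a$. So (A1) fails, and the Theorem has strictly weaker hypotheses than [LW, Theorem 1.1].

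**Some completeness argument is unavoidable.** Completeness of the approximating spaces was used once, for the convergence of the sequence of steps. Without it the Theorem is false. Take $X=X_0=\mathbb R^2$ and $X_\varepsilon=\mathbb R^2\setminus\{0\}$, all with the Euclidean metric. Let $\Omega_0$ be the open unit disc, $\Omega_\varepsilon=\Omega_0\setminus\{0\}$, and $u_\varepsilon(x)=|x|$. Every other hypothesis holds, as does (A1), but the limit $|x|$ has subslope $0$ at the origin.

**Inhomogeneous equations.** The stability theorem for $|\nabla u_\varepsilon|=f_\varepsilon$ in [LW, Theorem 3.2] is obtained there by applying their Theorem 1.1 to the optical length metrics. Applying the Theorem above instead shows that the corresponding hypothesis (A1′) can be deleted too.

## References

[AC] D. Azé and J.-N. Corvellec, Characterizations of error bounds for lower semicontinuous functions on metric spaces, *ESAIM Control Optim. Calc. Var.* 10 (2004), 409–425.

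[BB] H. Brezis and F. E. Browder, A general principle on ordered sets in nonlinear functional analysis, *Adv. Math.* 21 (1976), 355–364.

[BD] A. Briani and A. Davini, Monge solutions for discontinuous Hamiltonians, *ESAIM Control Optim. Calc. Var.* 11 (2005), 229–251.

[E] I. Ekeland, Nonconvex minimization problems, *Bull. Amer. Math. Soc. (N.S.)* 1 (1979), 443–474.

[I] A. D. Ioffe, Metric regularity and subdifferential calculus, *Russian Math. Surveys* 55 (2000), 501–558.

[JC] H. Jiang and X. Cui, Metric viscosity solutions and distance-like functions on the Wasserstein space, *Differential Geom. Appl.* 103 (2026), Paper No. 102387; arXiv:2311.10618.

[LSZ] Q. Liu, N. Shanmugalingam and X. Zhou, Equivalence of solutions of eikonal equation in metric spaces, *J. Differential Equations* 272 (2021), 979–1014.

[LW] Q. Liu and M. B. P. Wiranata, Stability and Perron's method for Monge solutions of eikonal equations in metric spaces, arXiv:2608.18518 (2026).

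[M] S. Makida, On the Gromov–Hausdorff stability of metric viscosity solutions, *Proc. Amer. Math. Soc.* 154 (2026), 1701–1714; arXiv:2507.06495.

[MN] S. Makida and A. Nakayasu, Stability of metric viscosity solutions under Hausdorff convergence, arXiv:2310.07420.
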